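\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\tol}{\stackrel{\mathcal{L}}{\longrightarrow}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Fringe urns of every order: an exactly solvable B-tree\\
and greedy conflict-free colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under random insertions, the lowest $k$ levels of a B-tree form a P\'olya urn
whose number of colours is doubly exponential in $k$. Urn theory supplies limit
theorems for each $k$, but the constants in them have been found only for the
first few levels. We determine the occupancy of all levels, for all node
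capacities $b$, when a full node is cut at the point of insertion. On every
level the number of children is asymptotically uniform on $\{1,\dots,b\}$, the
levels along a random search path are asymptotically independent, and the level
of a key is asymptotically geometric. For $b=2$ the tree is the greedy algorithm
for online conflict-free colouring of points on a line. We thus prove the
conjecture of Chen et al.\ (2007) that, in random order, this algorithm uses
colour $k$ with limiting frequency $\frac13(\frac23)^{k-1}$. The proof reads the
constants off a random initial condition whose one-node statistics are preserved
by every insertion sequence. A central limit theorem with random centering
describes the fluctuations.
\end{abstract}

\noindent\textbf{MSC2020:} 60C05, 60F15, 60F05, 68P05, 68W27.

\noindent\textbf{Keywords:} P\'olya urn, B-tree, fringe analysis, conflict-free
colouring, random order, central limit theorem analogue.

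\section{Introduction}

Search trees are a principal source of multicolour urn models. In a B-tree
\cite{BM}, all leaves have the same depth and every node has at most $b$
children. A node that acquires $b+1$ children is cut in two, and the key at the
cut moves up one level. Suppose that each new key falls into a uniformly chosen
gap between the keys already present. Yao \cite{Yao} noticed that the subtrees of
height $k$, classified by their shape, then evolve like the balls of an urn. We
call it the \emph{fringe urn of order $k$}.

The urn of order one is well understood. Its strong law and its Gaussian regime
are covered by \cite{AFP,J}, and its oscillations for large capacities are
described in \cite{CGPT}. M\"uller \cite{Mu} proved that the fluctuations are
Gaussian in the oscillating regime too, once finitely many random terms have been
subtracted. These results concern the bottom level. A description of the whole
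tree requires the urns of all orders, and here already the first order term is an
obstacle: it is an eigenvector of a matrix whose size is doubly exponential in
$k$. For $2$--$3$ trees, an insertion splits a node on level one with limiting
probability $3/7$, and a node on level two with limiting probability $1455/7991$.
Such computations have been carried out for a few levels only, and the total
number of nodes is known through upper and lower bounds, see \cite{Yao,EZGMW,BY}.

The same obstacle has appeared in online colouring. Points arrive on a line and
must be coloured on arrival by positive integers, in such a way that the largest
colour in every interval occurs there only once. Say that a new point \emph{sees}
an older point $x$ if all points between the two have smaller colours than $x$.
The \emph{UniMax greedy algorithm} gives each point the smallest colour that it
does not see. Chen, Fiat, Kaplan, Levy, Matou\v{s}ek, Mossel, Pach, Sharir,
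Smorodinsky, Wagner and Welzl \cite{Chen} showed that it may need
$\Omega(\sqrt n)$ colours for $n$ points; see also \cite{Sm}. For a random order
of arrival they conjectured that the expected frequency of colour $k$ tends to
$\frac13(\frac23)^{k-1}$, and they verified this for $k=1$ and $k=2$.

This algorithm is a B-tree with $b=2$, in which a full node is cut at the key
being inserted. We call this the \emph{insertion-point rule}. It makes sense for
every $b$, and it may create nodes with a single child, which hold no key. Our
main result solves it on all levels. Levels are counted from the bottom.

\begin{thm}\label{intro}
Let $b\ge2$ and $\rho:=2/(b+1)$. Starting from any tree, insert keys at random
and use the insertion-point rule with capacity $b$ on every level. As the number
$n$ of keys tends to infinity, the following limits hold almost surely and in
$L^1$, for all $k\ge1$ and $s,s_1,\dots,s_k\in\{1,\dots,b\}$.
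\begin{enumerate}
\item The proportion of keys that lie on level $k$ tends to $(1-\rho)\rho^{k-1}$.
\item The number of nodes on level $k$ with $s$ children, divided by $n$, tends
to $\rho^k/b$.
\item The proportion of gaps whose ancestors on levels $1,\dots,k$ have
$s_1,\dots,s_k$ children tends to
\[
\prod_{j=1}^k\frac{2s_j}{b(b+1)} .
\]
\item The number of nodes in the whole tree that hold at least one key, divided
by $n$, tends to $2/b$.
\end{enumerate}
In particular, the conjecture of Chen et al.\ is true for every $k$.
\end{thm}

Theorem \ref{main} below is more general. It says that a level which uses the
insertion-point rule has the same limiting occupancy \emph{whatever rules are used
beneath it}. Such a level receives a stream of keys that is far from uniformly
random, and the law of this stream is what makes higher order fringe analysis
difficult. The theorem shows that, for this rule, the law of the stream is
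irrelevant.

The proof does not solve the eigenvector equation. We pad the first node of the
level with a random number of phantom children on each side. For a suitable law
of the padding, every run of at most $b$ consecutive children forms a node with
the same probability, and this remains true after any sequence of insertions. On
the other hand, the fringe urn forgets its initial condition. Its limit must
therefore inherit the exact identity.

For $b=2$, the padded process is essentially the randomised colouring algorithm
of Bar-Noy, Cheilaris, Olonetsky and Smorodinsky \cite{BCOS}, who keep an
auxiliary proper $3$-colouring on each level and select one class at random. New
here are the invariance for general $b$ and its use to identify the limits of the
deterministic process. The convergence of the urn follows standard lines
\cite{AFP,J}. For the fluctuations we use the martingale argument of \cite{Mu},
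written with matrix powers because the spectral assumptions made there already
fail for $b=k=2$. Expansions of this kind for general multitype branching
processes are given in \cite{KKM}.

Two questions are not settled here. We do not obtain the constants for the
classical median rule. Moreover, our limits are taken for fixed $k$, so they do
not give the bound $O(\log n)$ on the number of colours in random order that is
also expected in \cite{Chen}. We prove a logarithmic bound only for the padded
process, see Proposition \ref{exact}.

Section \ref{sec:main} contains the model, the theorems and their applications.
The invariant law is constructed in Section \ref{sec:inv}. Sections \ref{sec:lln}
and \ref{sec:clt} contain the proofs of the limit theorems.

\medskip
\noindent\textbf{Notation.} Vectors are columns, $x^t$ and $x^*$ are the transpose
and the conjugate transpose of $x$, and $I$ is the identity matrix. We write
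$\|\cdot\|$ for the Euclidean norm and its operator norm, and $t^R:=\exp(R\log t)$
for a square matrix $R$ and $t>0$. Convergence in distribution is denoted by
$\tol$. Constants may depend on the order $k$, the rules and the initial tree.

\section{Main result}\label{sec:main}

\subsection{Preliminaries}

\emph{Trees.} Fix capacities $b_1,b_2,\ldots\ge2$. Any $m-1$ keys divide the line
into $m$ \emph{gaps}, which are the nodes of level $0$. In a \emph{tree} on these
gaps, the nodes of level $k-1$ are grouped, for each $k\ge1$, into runs of at
most $b_k$ consecutive nodes. The runs are the nodes of level $k$, their members
are their \emph{children}, and the number of children is the \emph{size} of a
node. All sufficiently high levels are required to consist of one node.

The \emph{level of a key} is the least $k$ such that its two neighbouring gaps lie
in the same node of level $k$. Thus a node of level $k$ and size $s$ holds $s-1$
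keys of level $k$. If $V^{(k)}$ is the number of nodes of level $k$, then
\begin{equation}\label{keys}
\#\{\text{keys of level greater than }k\}=V^{(k)}-1 .
\end{equation}
The \emph{offset} of a node is the pair $(l,r)$ of the numbers of its siblings to
the left and to the right. For a node of level $k-1$ it lies in $\Lambda_{b_k}$,
where
\[
\Lambda_b:=\{(l,r)\in\mathbb{Z}^2:\ l,r\ge0,\ l+r\le b-1\},\qquad
|\Lambda_b|=\frac{b(b+1)}2 .
\]

\emph{Insertions.} An insertion replaces one gap by two. Whenever a node of level
$k-1$ is replaced by two nodes, its parent gains a child. If the parent now has
$b_k+1$ children, it is replaced by two nodes in turn. A \emph{rule} for level $k$
is a map $\varphi_k:\{1,\dots,b_k\}\to\{1,\dots,b_k\}$: if the $i$-th child was
replaced, the first $\varphi_k(i)$ of the $b_k+1$ children form the left node and
the others form the right node. For odd $b_k$, the \emph{median rule} is
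$\varphi_k\equiv(b_k+1)/2$. The \emph{insertion-point rule} is
\[
\varphi_k(i)=i ,
\]
which cuts between the two new children. No level influences the levels below it.

We start from a fixed tree with $m_0$ gaps and choose the gap for each insertion
uniformly at random, independently of the past. Time is measured by the number
$m=n+1$ of gaps, and $\mathcal F_m$ is generated by the insertions up to time $m$.

\emph{The fringe urn.} The \emph{type} of a node is the shape of the ordered
subtree below it. The set $\T_k$ of types on level $k$ is finite, with $|\T_0|=1$
and $|\T_k|=\sum_{s=1}^{b_k}|\T_{k-1}|^s$. Let $w(T)$ be the number of gaps of
type $T$, and let $X^{(k)}_m(T)$ be the number of nodes of level $k$ and type $T$
at time $m$. We omit the index $k$ when it is fixed.

An insertion into the $i$-th gap of a node of type $T$ replaces this node by one
or two nodes. It changes $X_m$ by a vector $\Delta_{T,i}$ that depends only on $T$
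and $i$. The \emph{generating matrix} $R$ has the columns
$\sum_{i=1}^{w(T)}\Delta_{T,i}$, $T\in\T_k$. Then
\begin{equation}\label{drift}
\E[X_{m+1}\mid\mathcal F_m]=\Big(I+\frac Rm\Big)X_m,\qquad
w^tX_m=m,\qquad w^t\Delta_{T,i}=1,\qquad w^tR=w^t .
\end{equation}
By Lemma \ref{spectrum} below, there is a unique vector $v=v_k$ with $Rv=v$ and
$w^tv=1$, and all eigenvalues other than $1$ have real part less than $1$. On
level $0$ we set $v_0:=1$.

\subsection{Limit theorems}

\begin{thm}\label{main}
Let $k\ge1$, and let the capacities, the rules and the initial tree be arbitrary.
\begin{enumerate}
\item[(i)] As $m\to\infty$, $X^{(k)}_m/m\to v_k$ almost surely.
\item[(ii)] Suppose that level $k$ uses the insertion-point rule with capacity
$b$. For $S\in\T_{k-1}$ and $(l,r)\in\Lambda_b$, let $\T_k(S,l,r)$ be the set of
types of size $l+r+1$ whose $(l+1)$-th child has type $S$. Then
\begin{equation}\label{identity}
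\sum_{T\in\T_k(S,l,r)}v_k(T)=\frac{2}{b(b+1)}\,v_{k-1}(S).
\end{equation}
\end{enumerate}
\end{thm}

The left side of \eqref{identity} is the limiting number, per gap, of nodes of
level $k-1$ with type $S$ and offset $(l,r)$. So the offset of a typical node is
uniform on $\Lambda_b$ and independent of the entire subtree below that node.

For the fluctuations, let $P_>$, $P_=$ and $P_<$ be the spectral projections of
$R$ that belong to the eigenvalues $\lambda\ne1$ with real part greater than,
equal to and less than $1/2$. These matrices are real. Set
\[
\Gamma:=\sum_{T\in\T_k}v(T)\sum_{i=1}^{w(T)}\Delta_{T,i}\Delta_{T,i}^t-vv^t .
\]

\begin{thm}\label{clt}
In the setting of Theorem \ref{main}(i), there is a square integrable random
vector $\Xi$ in the range of $P_>$ with the following property.
\begin{enumerate}
\item If $P_==0$, then
\[
\frac{X_m-mv-m^R\,\Xi}{\sqrt m}\tol\mathcal N(0,\Sigma),
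\]
where
\[
\Sigma=\int_0^1 s^{-R}P_<\Gamma\,(s^{-R}P_<)^t\,ds
+\int_1^\infty s^{-R}P_>\Gamma\,(s^{-R}P_>)^t\,ds .
\]
Moreover, $f^t\Sigma f>0$ for every real vector $f$ with $f^t\Gamma f>0$.
\item If $P_=\neq0$, let $d$ be the largest size of a Jordan block of $R$ with
$\Re\lambda=1/2$. Then
\[
\frac{X_m-mv-m^R\,\Xi}{\sqrt{m(\log m)^{2d-1}}}\tol\mathcal N(0,\Sigma),\qquad
\Sigma=\frac1{(2d-1)\,((d-1)!)^2}\sum_{\Re\lambda=1/2}N_\lambda\Gamma N_\lambda^*,
\]
where $N_\lambda:=(R-\lambda I)^{d-1}P_\lambda$ and $P_\lambda$ is the spectral
projection of $\lambda$.
\end{enumerate}
\end{thm}

\subsection{Applications}

\subsubsection{The insertion-point tree}

\begin{proof}[Proof of Theorem \ref{intro}]
All quantities are bounded, so it suffices to prove almost sure convergence. By
Theorem \ref{main}(i), $V^{(k)}/m\to c_k:=\sum_Tv_k(T)$, and $c_0=1$. Take
$(l,r)=(0,s-1)$ in \eqref{identity} and sum over $S$. The number of nodes of level
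$k$ and size $s$, divided by $m$, then tends to $2c_{k-1}/(b(b+1))$. Summation
over $s$ gives $c_k=\rho c_{k-1}$, hence $c_k=\rho^k$. This proves part 2, and
part 1 follows from \eqref{keys}.

For part 3, attach to each gap its own offset and the offsets of its ancestors on
levels $1,\dots,k-1$. This is an element of $\Lambda_b^k$. Its first $k-1$ entries
are determined by the type $S$ of the ancestor on level $k-1$ and by the position
of the gap in $S$. By \eqref{identity}, the last entry is asymptotically uniform
for each such type and position. By induction on $k$, every element of
$\Lambda_b^k$ has limiting frequency $|\Lambda_b|^{-k}$. Exactly $s$ offsets
correspond to a parent of size $s$, and part 3 follows.

Finally, the number of nodes of size at least two on levels $1,\dots,K$, divided
by $n$, tends to $\frac{b-1}b\sum_{k=1}^K\rho^k$. The number of such nodes on
higher levels is at most the number of keys on those levels, which is
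$(\rho^K+o(1))n$. Since $\sum_{k\ge1}\rho^k=2/(b-1)$, part 4 follows on letting
$K\to\infty$.
\end{proof}

\subsubsection{Greedy conflict-free colouring}

\begin{cor}\label{unimax}
Let $N_k(n)$ be the number of points of colour $k$ after the UniMax greedy
algorithm has coloured $n$ independent uniform points of $[0,1]$. For every
$k\ge1$,
\[
\frac{N_k(n)}n\longrightarrow\frac13\Big(\frac23\Big)^{k-1}
\qquad\text{almost surely and in }L^1 .
\]
\end{cor}

\begin{proof}
The rank of each new point is uniform and independent of the earlier ranks, so
the points are random insertions. Use the insertion-point rule with $b=2$,
starting from a single gap. We show by induction that levels and colours agree.
During an insertion, all cuts are made at the new key. Hence old keys keep their
levels, and the level of the new key is the least $k$ for which the ancestor of
its gap on level $k$ holds no key of level $k$. This ancestor is the maximal
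interval around the gap that contains no key of level greater than $k$, and it
holds at most one key of level $k$. It therefore holds one if and only if the new
point sees colour $k$. Now apply Theorem \ref{intro}.
\end{proof}

As an illustration take $k=2$. The six types are the colour words
$\emptyset,1,2,21,12,121$. If a bar marks a cut, the outcomes of an insertion are
\begin{gather*}
\emptyset\to1;\qquad 1\to21,\ 12;\qquad 2\to12,\ 21;\qquad
21\to121,\ 2|1,\ 21|\emptyset;\\
12\to\emptyset|12,\ 1|2,\ 121;\qquad
121\to\emptyset|121,\ 1|21,\ 12|1,\ 121|\emptyset .
\end{gather*}
This gives $v_2=\frac1{45}(5,5,2,3,3,2)^t$. Each of the six sums in
\eqref{identity} equals $1/9$, in agreement with $v_1=(\frac13,\frac13)^t$. The
characteristic polynomial of $R$ is $(\lambda-1)(\lambda+2)^4(\lambda+4)$, so
$\Xi=0$ in Theorem \ref{clt}. The increments of $N_2(n)$ are indicators with
limiting mean $2/9$. Hence $(N_2(n)-2n/9)/\sqrt n$ has a non-degenerate normal
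limit.

\subsubsection{An index above classical leaves}

Let level $1$ use the median rule with capacity $2\mu-1$. This level is the B-urn
of \cite{CGPT,Mu}. By \cite{Yao}, its number of nodes per key tends to
$c_1=1/(2\mu(H_{2\mu}-H_\mu))$, where $H_j$ is the $j$-th harmonic number. If all
higher levels use the insertion-point rule with capacity $b$, the argument above
shows that level $k$ has asymptotically $c_1\rho^{k-1}n$ nodes. For $\mu\ge60$ the
bottom level has oscillations of larger order than $\sqrt n$ \cite{CGPT}, so the
random centering in Theorem \ref{clt} cannot be omitted in general.

\section{An invariant law for all insertion sequences}\label{sec:inv}

We first consider one level with capacity $b$. A \emph{row} is a finite non-empty
sequence of \emph{real} cells, extended on both sides by infinitely many
\emph{phantom} cells. An interval of cells is \emph{admissible} if it has at most
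$b$ cells, at least one of which is real. A \emph{blocking} is a family of
disjoint admissible intervals, called blocks, that cover the real cells.

To \emph{double} a real cell $x$ is to replace it by two adjacent real cells $x'$
and $x''$. If the block of $x$ had fewer than $b$ cells, it gains one cell.
Otherwise it is cut between $x'$ and $x''$. In both cases we obtain a blocking of
the new row.

Call a random blocking of a given row \emph{flat} if every admissible interval is
a block with probability $1/|\Lambda_b|$. The admissible intervals that contain a
given real cell correspond bijectively to its possible offsets. Thus flatness
says that the offset of every real cell is uniform on $\Lambda_b$.

\begin{lem}[Invariance]\label{flat}
If a fixed real cell of a flat blocking is doubled, the resulting blocking is
flat.
\end{lem}

\begin{proof}
Let $x$ be the doubled cell and $J$ an admissible interval of the new row. We find
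an admissible interval $J^\circ$ of the old row such that $J$ is a block after the
doubling if and only if $J^\circ$ was a block before it.

Suppose that $J$ contains neither $x'$ nor $x''$. Blocks that avoid $x$ are not
changed, and every block that arises from the block of $x$ contains $x'$ or $x''$.
So we may take $J^\circ=J$.

Suppose that $J$ contains both $x'$ and $x''$. Let $J^\circ$ be obtained from $J$
by merging them. It has at most $b-1$ cells. If it was a block, it is therefore
not cut and becomes $J$. The converse is clear.

Suppose that $J$ contains $x'$ but not $x''$, so that $J$ ends at $x'$. Then $J$ is
a block if and only if the block of $x$ was cut and $J$ is its left part. Identify
$x'$ with $x$, and let $J^\circ$ be the interval of exactly $b$ cells of the old
row that has the same first cell as $J$. It contains $x$, because $J$ has at most
$b$ cells. So $J^\circ$ is admissible and has the required property. The case in
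which $J$ contains only $x''$ is symmetric.
\end{proof}

A row with one real cell has a flat blocking: choose $(l,r)$ uniformly from
$\Lambda_b$, and add $l$ phantom cells on the left and $r$ on the right. To
\emph{pad} level $k$ of the tree with a single gap means to start that level from
this blocking, the real cells being the nodes of level $k-1$. Phantom cells count
towards the size of a node but receive no insertions.

\begin{proposition}[The padded tree]\label{exact}
Use the insertion-point rule with capacity $b$ on all levels, and pad the levels
independently. After any deterministic sequence of $n$ insertions, the offsets of
any given gap and of its ancestors are independent and uniform on $\Lambda_b$.
Each key has level greater than $k$ with probability exactly $\rho^k$, and
\[
\Prob(\text{some key has level greater than }k)\le n\rho^k .
\]
\end{proposition}

\begin{proof}
Condition on the paddings of levels $1,\dots,k-1$. They determine the evolution of
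these levels, including the offsets of all nodes of levels $0,\dots,k-2$. They
also determine the sequence of doublings on level $k$. By Lemma \ref{flat}, the
offset of the ancestor on level $k-1$ is conditionally uniform. This proves the
first claim. A new key has level greater than $k$ if and only if the ancestors of
its gap on levels $1,\dots,k$ all have size $b$. This event has probability
$(b/|\Lambda_b|)^k=\rho^k$. The last claim is a union bound.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:lln}

\subsection{The dominant eigenvalue}

In this subsection the rules are arbitrary. For $T\in\T_k$, let $F_k(T)$ be the
type of the leftmost node that results from an insertion into the leftmost gap of
$T$.

\begin{lem}[A common descendant]\label{flush}
For each $k\ge0$ there are types $C_k,D_k\in\T_k$ with the following property.
Along every orbit of $F_k$, the node is replaced by two nodes infinitely often,
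and all but finitely many of these replacements produce the pair $(C_k,D_k)$. In
particular, every orbit visits $C_k$.
\end{lem}

\begin{proof}
For $k=0$, every insertion replaces a gap by two gaps. Assume the claim for $k-1$
and follow an orbit of $F_k$. Since $\varphi_k(1)\ge1$, the first child follows an
orbit of $F_{k-1}$, and it is replaced by two nodes infinitely often. Each such
event adds a child. Hence the node of level $k$ is cut infinitely often.

From some time on, each of these events leaves $C_{k-1}$ in the first position,
puts $D_{k-1}$ in the second position and shifts the other children to the right.
Children other than the first never change their type. After $b_k$ further events,
all children but the first therefore have type $D_{k-1}$. Every later cut divides
the same sequence $(C_{k-1},D_{k-1},\dots,D_{k-1})$ of $b_k+1$ children at the same
position $\varphi_k(1)$. The two parts define $C_k$ and $D_k$.
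\end{proof}

\begin{lem}[Spectrum]\label{spectrum}
The eigenvalue $1$ of $R$ is algebraically simple, and all other eigenvalues have
real part less than $1$. There is a unique $v$ with $Rv=v$ and $w^tv=1$, and its
entries are non-negative.
\end{lem}

\begin{proof}
Let $W$ be the diagonal matrix with diagonal $w$, and set $Q:=(WRW^{-1})^t-I$. The
vector $\Delta_{T,i}$ can be negative only in coordinate $T$. Hence the
off-diagonal entries of $Q$ are non-negative, and $Q(T,F_k(T))>0$ whenever
$F_k(T)\ne T$. The rows of $Q$ sum to zero because $w^tR=w^t$. So $Q$ generates a
continuous-time Markov chain on $\T_k$. By Lemma \ref{flush}, the state $C_k$ is
accessible from every state, and the chain has exactly one closed class.
Consequently $e^{tQ}$ converges to a matrix of rank one, whose rows equal the
stationary distribution $\pi^t$. Thus $0$ is an algebraically simple eigenvalue of
$Q$, and the other eigenvalues have negative real part. The lemma follows with
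$v=W^{-1}\pi$.
\end{proof}

Let $P:=I-vw^t=P_>+P_=+P_<$ and $\Pi_{i,m}:=\prod_{j=i}^{m-1}(I+R/j)$ for
$1\le i\le m$. Fix an integer $m_1\ge\max\{m_0,2\|R\|\}$. For $j\ge m_1$ we have
$\log(I+R/j)-R\log(1+1/j)=O(j^{-2})$. Therefore
\[
G_i:=\exp\Big(\sum_{j\ge i}\big(\log(I+R/j)-R\log(1+1/j)\big)\Big)=I+O(1/i),
\qquad i\ge m_1 .
\]
All these matrices commute, so
\begin{equation}\label{product}
\Pi_{i,m}=G_m^{-1}\,(m/i)^R\,G_i,\qquad m_1\le i\le m .
\end{equation}
Choose $\sigma\in(1/2,1)$ larger than the real parts of all eigenvalues other than
$1$. Then \eqref{product} gives
\begin{equation}\label{bound}
\|\Pi_{i,m}P\|\le C\,(m/i)^\sigma,\qquad 1\le i\le m,
\end{equation}
where the finitely many factors with $j<m_1$ are absorbed into $C$.

\subsection{Convergence and identification of the limit}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Set $Y_m:=X_m-mv=PX_m$ and $\xi_{m+1}:=X_{m+1}-(I+R/m)X_m$. By \eqref{drift}, the
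$\xi_i$ are bounded martingale differences with $w^t\xi_i=0$, that is,
$P\xi_i=\xi_i$. Since $(I+R/m)\,mv=(m+1)v$, we have
\begin{equation}\label{duhamel}
Y_m=\Pi_{j,m}Y_j+\sum_{i=j+1}^m\Pi_{i,m}\,\xi_i,\qquad m_0\le j\le m .
\end{equation}
Take $j=m_0$. By \eqref{bound}, the first term is $O(m^\sigma)$ and
$\sum_i\|\Pi_{i,m}P\|^2=O(m^{2\sigma})$. The Azuma--Hoeffding inequality, applied
to each coordinate, yields
\[
\Prob(\|Y_m\|>\varepsilon m)\le C\exp(-c\,\varepsilon^2m^{2-2\sigma})
\]
for every $\varepsilon>0$ and all large $m$. The Borel--Cantelli lemma completes
the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
The vectors $v_{k-1}$ and $v_k$ do not depend on the initial tree. We may
therefore verify \eqref{identity} on an auxiliary process. Start from a single
gap, use the given rules on levels $1,\dots,k-1$, and pad level $k$ only. Insert
keys at random, independently of the padding. Let $Z_m$ be the number of nodes of
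level $k-1$ at time $m$ that have type $S$ and offset $(l,r)$, where phantom
siblings are included in the offset. We compute $\lim\E[Z_m]/m$ in two ways.

First, condition on the insertions. They determine all levels below $k$, and hence
the sequence of doublings on level $k$. By Lemma \ref{flat}, the blocking at time
$m$ is conditionally flat. Thus, for every $m$,
\[
\E[Z_m]=\frac{\E[X_m^{(k-1)}(S)]}{|\Lambda_b|}.
\]
By part (i) and bounded convergence, $\E[Z_m]/m$ tends to the right side of
\eqref{identity}. For $k=1$ this is immediate from $X_m^{(0)}=m$.

Second, let $\widetilde X_m(T)$ be the number of blocks that contain no phantom
cell and have type $T\in\T_k$. A block with a phantom cell contains the first or
the last real cell. So there are at most two such blocks, and together they
contain at most $2b_1\cdots b_k$ gaps. An insertion into any other block changes
$\widetilde X_m$ by the corresponding vector $\Delta_{T,i}$. An insertion into an
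exceptional block has probability $O(1/m)$ and changes $\widetilde X_m$ by a
bounded vector. Hence $x_m:=\E[\widetilde X_m]$ satisfies
\[
x_{m+1}=\Big(I+\frac Rm\Big)x_m+e_{m+1},\qquad \|e_m\|=O(1/m),\qquad
w^tx_m=m+O(1).
\]
By \eqref{bound},
\[
\|Px_m\|\le\|\Pi_{1,m}Px_1\|+\sum_{i=2}^m\|\Pi_{i,m}Pe_i\|
\le Cm^\sigma\sum_{i\ge1}i^{-1-\sigma}=O(m^\sigma).
\]
It follows that $x_m=v\,w^tx_m+Px_m=mv_k+O(m^\sigma)$. Every block has at most one
child with offset $(l,r)$, so
\[
0\le Z_m-\sum_{T\in\T_k(S,l,r)}\widetilde X_m(T)\le2 .
\]
Therefore $\E[Z_m]/m$ also tends to the left side of \eqref{identity}.
\end{proof}

\section{Proof of Theorem \ref{clt}}\label{sec:clt}

We keep the notation of Section \ref{sec:lln}. Following \cite{Mu}, we express the
small components through past martingale differences, and the centered large
components through future ones. There is $\varepsilon\in(0,1/2)$ such that
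\begin{equation}\label{powers}
\|t^RP_<\|\le Ct^{1/2-\varepsilon}\quad(t\ge1),\qquad
\|t^RP_>\|\le Ct^{1/2+\varepsilon}\quad(0<t\le1).
\end{equation}
In case 2 we also have $\|t^RP_=\|\le Ct^{1/2}(1+\log t)^{d-1}$ for $t\ge1$. By
\eqref{powers}, the martingale series
\[
\Xi:=m_1^{-R}G_{m_1}P_>Y_{m_1}+\sum_{i>m_1}i^{-R}G_iP_>\xi_i
\]
converges almost surely and in $L^2$. From \eqref{product} and \eqref{duhamel} we
obtain, for $m\ge m_1$,
\begin{equation}\label{decomp}
G_mY_m-m^R\,\Xi=(m/m_1)^R(P_<+P_=)G_{m_1}Y_{m_1}+\sum_{i>m_1}B_{m,i}\,G_i\xi_i,
\end{equation}
where
\[
B_{m,i}:=\begin{cases}(m/i)^R(P_<+P_=),&i\le m,\\ -(m/i)^RP_>,&i>m.\end{cases}
\]

Put $a_m:=\sqrt m$ in case 1 and $a_m:=\sqrt{m(\log m)^{2d-1}}$ in case 2. We have
$(G_m-I)Y_m=O(1)$, and the first term on the right of \eqref{decomp} is $o(a_m)$.
It remains to treat the sum. The bounds on the matrix powers give
\begin{equation}\label{weights}
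\sup_i\|B_{m,i}\|=o(a_m),\qquad \sum_i\|B_{m,i}\|^2=O(a_m^2),\qquad
\sum_{i>m^2}\|B_{m,i}\|^2=O(m^{1-2\varepsilon}).
\end{equation}
By the third estimate, the sum may be cut off at $i=m^2$. By the first estimate
and the boundedness of the $\xi_i$, the resulting martingale array, divided by
$a_m$, satisfies the conditional Lindeberg condition.

By Theorem \ref{main}(i), the conditional covariance matrix
\[
\E[\xi_{m+1}\xi_{m+1}^t\mid\mathcal F_m]
=\sum_T\frac{X_m(T)}m\sum_{i=1}^{w(T)}\Delta_{T,i}\Delta_{T,i}^t
-\frac{RX_m}m\Big(\frac{RX_m}m\Big)^t
\]
tends to $\Gamma$ almost surely, and also in $L^1$ because it is bounded. The same
holds for the conditional covariance of $G_i\xi_i$. By the first two estimates in
\eqref{weights}, the sum of the conditional covariances of the array differs by
$o(1)$ in $L^1$ from
\[
\Sigma_m:=a_m^{-2}\sum_{m_1<i\le m^2}B_{m,i}\Gamma B_{m,i}^t .
\]

In case 1, $\Sigma_m$ is a Riemann sum in $s=i/m$ for the two integrals that define
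$\Sigma$. It converges to $\Sigma$, since \eqref{powers} provides an integrable
majorant.

In case 2, the terms that contain $P_<$ or $P_>$ are negligible by the
Cauchy--Schwarz inequality. Comparing the remaining sum with an integral in
$u=\log(m/i)$, we get
\[
\Sigma_m=(\log m)^{1-2d}\int_0^{\log m}M(u)\,\Gamma\,M(u)^*\,du+o(1),
\]
where
\[
M(u):=e^{u(R-I/2)}P_=
=\frac{u^{d-1}}{(d-1)!}\sum_{\Re\lambda=1/2}e^{u(\lambda-1/2)}N_\lambda+o(u^{d-1}),
\qquad u\to\infty .
\]
Products of terms with different $\lambda$ oscillate and contribute
$O((\log m)^{2d-2})$ to the integral. Hence $\Sigma_m\to\Sigma$ in this case too.

The martingale central limit theorem \cite[Corollary 3.1]{HH} states that the row
sums of a square integrable martingale difference array converge in law to
$\mathcal N(0,\eta^2)$ if the conditional Lindeberg condition holds and the sums of
the conditional variances converge in probability to the constant $\eta^2$.
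Together with the Cram\'er--Wold device, it gives the asserted convergence in both
cases.

Finally, suppose that $f^t\Sigma f=0$ in case 1. Both integrands in $f^t\Sigma f$
are continuous and non-negative, so they vanish at $s=1$. As $\Gamma$ is positive
semidefinite, $\Gamma P_<^tf=\Gamma P_>^tf=0$, and thus $\Gamma P^tf=0$. Since
$P\xi_i=\xi_i$, we have $\Gamma=P\Gamma P^t$. Therefore $f^t\Gamma f=0$. \qed

\end{document}
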